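\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE On the Exact Order of Malliavin Differentiability of\\[3pt] L\'evy Noise Driven SDEs with H\"older Drift}

\bigskip
{\Large Abstract}
\end{center}

We determine the Malliavin regularity that a $\beta$-H\"older drift guarantees for SDEs driven by truncated $\alpha$-stable processes, $0<\alpha<2$. For $\beta>1-\alpha/2$ the solution is differentiable of every order below $1+2\beta/\alpha$, and this is optimal. In dimension $d\ge2$, Malliavin differentiability holds for short times and can fail for long times if $\beta=1-\alpha/2$, and the order can be zero if $\beta<1-\alpha/2$. In dimension one we find the exact order below $1-\alpha/2$ as well.

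\section{Introduction}

The subject of this article is the equation
\begin{equation}\label{sde}
X_t=x+\int_0^tb(s,X_s)\,ds+L_t,\qquad 0\le t\le T,\quad x\in\R^d,
\end{equation}
where $L$ is a truncated $\alpha$-stable process and $b$ is bounded and $\beta$-H\"older continuous in space. We ask how smooth $X_T$ is as a functional of $L$. Throughout, $\beta_c:=1-\alpha/2$.

Strong solutions of (\ref{sde}) with stable noise were studied on the line in \cite{TTW}, where uniqueness is also shown to fail for $\alpha+\beta<1$; see also \cite{ABM}. In higher dimensions, well-posedness for $\beta>\beta_c$ is due to Priola \cite{Priola} for $\alpha\ge1$ and was extended to all $\alpha$ in \cite{CSZ,CZZ}. The analogous threshold for Brownian and fractional noise was recently shown to be sharp in \cite{HR}.

Haadem and Proske \cite{HP} proved that $X_T$ belongs to the Malliavin space $\D^{1,2}$ if $d\ge2$, $1<\alpha<2$, $\beta>2-\alpha$ and $T$ is small. The strongest result known to us is that of Zhao \cite{Zhao}, who obtained $X_T\in\D^{1,2}$ for all $\alpha$, all $T$ and $\beta>\beta_c$. He also allows multiplicative noise and singular L\'evy measures, which we do not consider. For Wiener noise, higher Malliavin derivatives are studied in \cite{BN} and fractional ones in \cite{GZ}. Fractional smoothness of $f(L_1)$ is the subject of \cite{Lau}.

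Let $\ord(X_T)$ be the supremum of all $s\geq0$ with $X_T\in\D^{s,2}$. Our main result (Theorem \ref{main}) identifies the least value of $\ord(X_T)$ over all $\beta$-H\"older drifts for which (\ref{sde}) is well posed:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c}
d\ge1,\quad \beta>\beta_c & 1+2\beta/\alpha\\
d\ge2,\quad 0<\beta<\beta_c & 0\\
d=1,\quad\alpha<1,\quad 1-\alpha<\beta<\beta_c & 1/\alpha\\
d=1,\quad\alpha\ge1,\quad 0<\beta<\beta_c & (\alpha+2\beta-1)/(2\alpha+2\beta-2)
\end{array}
\]
Each value is attained by a time-homogeneous drift. Thus for $\beta>\beta_c$ the solution always has more than $2/\alpha$ derivatives, and the order jumps at $\beta_c$. For $\beta=\beta_c$ and $d\ge2$, membership in $\D^{1,2}$ is guaranteed up to a time of order $\|b\|_{C^\beta}^{-2}$ and no longer. As a consequence, we find all $(d,\alpha,\beta)$ with $\alpha+\beta>1$ for which the conclusion of \cite{HP} holds at all times (Corollary \ref{cor}).

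The main tool is a criterion that turns the regularity of a functional under deterministic shifts of $L$ into a sharp bound on the tail of its chaos expansion. We verify it by an averaging estimate in the tradition of \cite{Davie,Le,BDG} and by linear Young equations, used as in \cite{GG}. For $\beta\le\beta_c$ we use Zvonkin's transformation \cite{Zv} and, on the line, the argument of Yamada and Watanabe \cite{YW}. The counterexamples in dimension $d\ge2$ imitate the positive Lyapunov exponent of incompressible isotropic Brownian flows \cite{BH}.

Section 2 fixes the notation. Section 3 contains two criteria for Malliavin regularity and the analytic estimates. In Section 4 we construct the solutions and the counterexamples, and then prove the main theorem.

\section{Framework}

Unless stated otherwise, constants $c,C>0$ may depend on $d,\alpha,\beta,T$, on the bounds for $\varpi$ in (\ref{nu}), on a bound for the norm of the drift, and on fixed auxiliary exponents. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $[k]=\{1,\dots,k\}$, and
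\[
\gamma=\beta+\alpha/2,\qquad a=\alpha+\beta-1 .
\]

\subsection{H\"older Spaces}

The letter $\lambda$ ranges over $1,2,4,\dots$ A bounded function has \emph{frequency $\lambda$} if its spectrum lies in $\{\lambda/2\le|\xi|\le2\lambda\}$, or in $\{|\xi|\le2\}$ when $\lambda=1$. Let $f=\sum_\lambda\Delta_\lambda f$ be the Littlewood--Paley decomposition. For $\beta>0$ let $C^\beta$ be the space with norm $\sup_\lambda\lambda^\beta\|\Delta_\lambda f\|_\infty$. It is the usual space of bounded H\"older functions if $\beta\notin\mathbb N$, and the Zygmund space otherwise. For $f$ of frequency $\lambda\ge2$, Bernstein's inequalities give $\|\nabla f\|_\infty\asymp\lambda\|f\|_\infty$. See \cite[Ch.~2]{BCD}.

For a Borel function $b(t,x)$ all norms include the supremum over $t$. We call $b$ \emph{regular} if it and all its spatial derivatives are bounded.

\subsection{L\'evy Processes}

Let $0<\alpha<2$, let $N$ be a Poisson random measure with intensity $dt\,\nu(dz)$, and let $L_t=\int_0^t\int z\,\widetilde N(ds,dz)$. We assume that
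\begin{equation}\label{nu}
\nu(dz)=\varpi(z)\,\mathbf 1_{\{|z|\le1\}}|z|^{-d-\alpha}dz ,
\end{equation}
with $\varpi$ even and bounded between two positive constants. The process of \cite{HP} has $\varpi=1$. The generator $\cL$ satisfies $\cL e^{i\xi\cdot x}=-\Psi(\xi)e^{i\xi\cdot x}$, where $\Psi(\xi)=\int(1-\cos\xi\cdot z)\nu(dz)\asymp|\xi|^\alpha$ for $|\xi|\ge1$.

Rescale a smooth even probability density on the unit ball to a density $\varrho_\lambda$ on $\{|z|\le K/\lambda\}$. For $f$ of frequency $\lambda\ge2$ we have $\|\varrho_\lambda*f\|_\infty\le C\lambda^{-1}\|\nabla\varrho_\lambda*f\|_\infty\le CK^{-1}\|f\|_\infty$. So we can fix $K\geq2$ and $c_*>0$ such that, for $\lambda\ge K$ and $f$ of frequency $\lambda$,
\begin{equation}\label{kernel}
\|\varrho_\lambda*f\|_\infty\le\tfrac12\|f\|_\infty,\qquad c_*\lambda^\alpha\varrho_\lambda(z)\,dz\le\nu(dz).
\end{equation}

A \emph{solution} of (\ref{sde}) is required to be adapted to some filtration $(\cF_t)$ for which $L$ is a L\'evy process. The equation is \emph{well posed} if a strong solution exists and pathwise uniqueness holds. If $b$ is bounded and locally Lipschitz, it is well posed and $X$ is a Borel function of the driving path.

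\subsection{Chaos Expansions and the Malliavin Derivative}

Let $\Pi_j$ be the projection onto the $j$-th chaos of $N$. For $F=F(N)\in L^2(\Omega)$ put
\[
\|F\|_{s,2}^2=\sum_{j\ge0}(1+j)^s\|\Pi_jF\|_2^2,\qquad \cT_n(F)=\sum_{j\ge n}\|\Pi_jF\|_2^2,\qquad \D^{s,2}=\{F:\|F\|_{s,2}<\infty\}.
\]
The bound $\cT_n(F)=O(n^{-s})$ implies $\ord(F)\ge s$, and $F\in\D^{s,2}$ implies $\cT_n(F)=o(n^{-s})$. The Malliavin derivative is $D_wF=F(N+\delta_w)-F(N)$, where $w=(\tau,z)$. We write $dw=d\tau\,\nu(dz)$ and use the following standard facts \cite{Last,LP}.

The kernel of $\Pi_jF$ is $E[D^jF]/j!$. For $F\in\D^{k,2}$, and for every $F\in L^2(\Omega)$ when $k=1$,
\begin{equation}\label{iso}
\int E|D^k_{w_1,\dots,w_k}F|^2\,dw_1\cdots dw_k=\sum_jj(j-1)\cdots(j-k+1)\|\Pi_jF\|_2^2 .
\end{equation}
For $G\ge0$ and a set $U$ of finite measure, Mecke's formula gives
\begin{equation}\label{mecke}
\int_{U^l}E\,G(N+\delta_{w_1}+\dots+\delta_{w_l})\,dw_1\cdots dw_l\le E[N(U)^lG(N)].
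\end{equation}
Call $L=L^0+\ell$ and $L'=L^0+\ell'$ \emph{$\eps$-coupled} if $L^0,\ell,\ell'$ are independent and have L\'evy measures $(1-\eps)\nu,\eps\nu,\eps\nu$. Mehler's formula states that in this case
\begin{equation}\label{mehler}
E[F(L)\cdot F(L')]=\sum_j(1-\eps)^j\|\Pi_jF\|_2^2 .
\end{equation}

\subsection{Young Integrals}

Let $[\,\cdot\,]_\theta$ be the $\theta$-H\"older seminorm on $[0,T]$. Let $\kappa<\frac12<H$ with $\kappa+H>1$, and let $\theta\in\{\kappa,H\}$. For Lipschitz paths starting at zero, Young's inequality gives
\begin{equation}\label{young}
\Big[\int_0^\cdot\psi\,dA\Big]_\theta\le C[\psi]_H[A]_\theta,\qquad \Big|\int_0^T\psi\,dA\Big|\le C[\psi]_\kappa[A]_H .
\end{equation}
If $\psi=B+\int_0^\cdot dA\,\psi$ with $A$ matrix valued, then
\begin{equation}\label{linear}
[\psi]_\theta\le C\exp\big(C[A]_H^{1/H}\big)[B]_\theta .
\end{equation}
Indeed, on an interval $[s,s+\delta]$ with $\delta^H[A]_H$ small, Young's inequality bounds the seminorm of $\psi$ by $2[B]_\theta+\delta^{-\theta}|\psi_s|$, and one iterates.

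\section{Preliminary Results}

\subsection{Two Criteria for Malliavin Regularity}

We begin with a sufficient condition. Let $|h|_*$ be either the supremum norm of a path $h$ or, if $\alpha<1$, its total variation.

\begin{lemma}\label{suff}
Let $F$ be a Borel functional on c\`adl\`ag paths with $|F|\le M$, and let $m\in\mathbb N$, $g>0$. Suppose that
\begin{equation}\label{shift}
\Big\|\sum_{S\subset[m]}(-1)^{|S|}F\Big(L^0+h_0+\sum_{i\in S}h_i\Big)\Big\|_2\le Mr^g
\end{equation}
whenever $L^0$ has L\'evy measure $(1-\eps)\nu$ with $0\le\eps\le\frac12$, and $h_0,\dots,h_m$ are deterministic c\`adl\`ag paths starting at zero with $|h_1|_*,\dots,|h_m|_*\le r\le1$. Then $\cT_n(F(L))\le CM^2n^{-2g/\alpha}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Up to a factor $2^m$, (\ref{shift}) also holds for $r>1$. Fix $k\ge m$ with $(k-m+1)\alpha>2g$. We may assume $n\ge2k$. Take independent processes $L^0$, with L\'evy measure $(1-k/n)\nu$, and $\ell_i,\ell_i'$, $i\in[k]$, with L\'evy measure $\nu/n$. Put
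\[
h_0=\sum_i\ell_i,\qquad h_i=\ell_i'-\ell_i,\qquad L^S=L^0+h_0+\sum_{i\in S}h_i,\qquad V=\sum_{S\subset[k]}(-1)^{|S|}F(L^S).
\]
The processes $L^S$ and $L^{S'}$ are $|S\triangle S'|/n$-coupled. By (\ref{mehler}),
\[
E|V|^2=2^k\sum_jq_j\|\Pi_jF\|_2^2,\qquad q_j=\sum_{i=0}^k(-1)^i\binom ki\Big(1-\frac in\Big)^j .
\]
By inclusion and exclusion, $q_j$ is the probability that each of $k$ disjoint events of probability $1/n$ occurs at least once in $j$ independent trials. Hence $q_j$ is nonnegative and nondecreasing in $j$, and
\[
q_n\ge n(n-1)\cdots(n-k+1)\,n^{-k}(1-k/n)^{n-k}\ge8^{-k}.
\]
It follows that $\cT_n(F)\le4^kE|V|^2$.

Now condition on all $\ell_i,\ell_i'$, and let $r$ be the $m$-th smallest of $|h_1|_*,\dots,|h_k|_*$. Then $V$ is a signed sum of $2^{k-m}$ expressions as in (\ref{shift}), formed with the $m$ smallest shifts. Thus $E|V|^2\le CM^2E r^{2g}$.

We have $P(|h_i|_*>y)\le Cn^{-1}y^{-\alpha}$. Indeed, this bounds the probability of a jump larger than $y$, and the remaining jumps are handled by Doob's inequality, or by Markov's inequality in the case of total variation. By independence, $P(r>y)\le C(n^{-1}y^{-\alpha})^{k-m+1}$. Therefore $Er^{2g}\le Cn^{-2g/\alpha}$.
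\end{proof}

The counterexamples rest on the following necessary condition.

\begin{lemma}\label{nec}
Let $F\in\D^{s,2}$ with $0<s\le k\in\mathbb N$. Let $U\subset[0,T]\times\R^d$ have measure $v=\int_Udw\in[1,\infty)$, and suppose $|D^kF|\le M$. Then
\[
v^{-k}\int_{U^k}E|D^kF|^2\le C_k\big(\|F\|_{s,2}^2+M^2\big)v^{-s}.
\]
\end{lemma}

\begin{proof}
Write $F=F'+F''$ with $F'=\sum_{j\le v}\Pi_jF$. The event $\{N(U)>2v\}$ contributes at most $M^2e^{-v/3}$. By (\ref{iso}), $v^{-k}\int E|D^kF'|^2\le v^{-s}\|F\|_{s,2}^2$. On $\{N(U)\le2v\}$, expand $D^kF''$ into its $2^k$ terms and apply (\ref{mecke}) with $G=|F''|^2\mathbf 1_{\{N(U)\le2v+k\}}$. This contributes at most $C_k\|F''\|_2^2\le C_kv^{-s}\|F\|_{s,2}^2$.
\end{proof}

\subsection{Some Regularity Results}

\subsubsection{Averaging Along Solutions}

Estimates of the following type are obtained by stochastic sewing in \cite{BDG}, under the additional condition $\beta>2-2\alpha$. Conditioning on the large jumps makes that condition unnecessary here.

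\begin{lemma}\label{avg}
Let $Y^0,Y^1$ be solutions with the same noise and filtration and with drifts in $C^{\beta_c}$. Let $W=(1-\theta)Y^0+\theta Y^1$, $\theta\in[0,1]$. Let $f$ be Borel with $|f|\le1$ and every $f(t,\cdot)$ of frequency $\lambda$, and put $I_t=\int_0^tf(r,W_r)dr$. For $0<\eta<\alpha/2$ set $H=\frac12+\frac\eta{2\alpha}$ and $\kappa=\frac12-\frac\eta{4\alpha}$. Then for $p\ge2$, with $C$ independent of $p$,
\[
\big\|[I]_\kappa\big\|_p\le C\sqrt p\,\lambda^{-\alpha/2},\qquad \big\|[I]_H\big\|_p\le C\sqrt p\,\lambda^{\eta-\alpha/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\ge K$.

\textbf{(A)} We first show that for $s<t$
\begin{equation}\label{mix}
\big|E[f(t,W_t)\mid\cF_s]\big|\le e^{-c(t-s)\lambda^\alpha}+C\lambda^{-\alpha/2}.
\end{equation}
Split $L=L^-+L^+$, where $L^+$ is the sum of the jumps larger than $K/\lambda$. Then $L^-$ is a L\'evy process for $\cG_v=\cF_v\vee\sigma(L^+)$. By (\ref{kernel}) it has an independent compound Poisson summand with rate $c_*\lambda^\alpha$ and jump density $\varrho_\lambda$. So its semigroup $Q$ satisfies
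\begin{equation}\label{semi}
\|Q_\tau f(t,\cdot)\|_\infty\le e^{-c\tau\lambda^\alpha},\qquad\|\nabla Q_\tau f(t,\cdot)\|_\infty\le C\lambda e^{-c\tau\lambda^\alpha}.
\end{equation}

Let $Y$ be one of the two solutions and $b$ its drift. Let $v<t$ and $\tau=t-v$. Mollify $b$ at scale $\tau^{2/\alpha}$ to obtain $\bar b$, and solve
\[
y_r=Y_v+\int_v^r\bar b(q,y_q)\,dq+L_r^+-L_v^+ .
\]
The path $y$ is $\cG_v$-measurable. Put $\ell^*=\sup_{r\in[v,t]}|L_r^--L_v^-|$ and $e^*=\sup_{r\in[v,t]}|Y_r-y_r-L_r^-+L_v^-|$. Then $e^*\le C\tau(e^*+\ell^*+\tau^{2/\alpha})^{\beta_c}$. Since $1-\beta_c=\alpha/2$, this gives $e^*\le C\tau^{2/\alpha}+C\tau(\ell^*)^{\beta_c}$. Also $E[(\ell^*)^2\mid\cG_v]\le C\tau\lambda^{\alpha-2}$. Hence $\phi=W_t-L_t^-$ has a $\cG_v$-measurable approximation $\phi^v$ with
\begin{equation}\label{pred}
\lambda E\big[|\phi-\phi^v|\,\big|\,\cG_v\big]\le C\lambda^{-\alpha/2}\big((\tau\lambda^\alpha)^{2/\alpha}+(\tau\lambda^\alpha)^{1+\beta_c/2}\big).
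\end{equation}

Let $v_i=t-2^{-i}(t-s)$ and $x_i=(t-v_i)\lambda^\alpha$. In $L^1(\Omega)$ we have
\[
f(t,W_t)=f(t,L_t^-+\phi^{v_0})+\sum_{i\ge0}\big(f(t,L_t^-+\phi^{v_{i+1}})-f(t,L_t^-+\phi^{v_i})\big).
\]
Condition the first term on $\cG_s$ and the $i$-th summand on $\cG_{v_{i+1}}$. By (\ref{semi}) and (\ref{pred}), the left side of (\ref{mix}) is at most
\[
e^{-cx_0}+C\lambda^{-\alpha/2}\sum_ie^{-cx_i/2}\big(x_i^{2/\alpha}+x_i^{1+\beta_c/2}\big).
\]
The sum is bounded uniformly in $x_0$, which proves (\ref{mix}).

\textbf{(B)} Next we show that
\begin{equation}\label{incr}
\|I_t-I_s\|_p\le C\sqrt p\,\lambda^{-\alpha/2}(t-s)^{1/2}.
\end{equation}
Let $h=\lambda^{-\alpha}$. The case $t-s\le h$ is trivial. Otherwise put $t_j=(s+jh)\wedge t$, $E_j=E[\,\cdot\mid\cF_{t_j}]$ and $\zeta_j=I_{t_{j+1}}-I_{t_j}$ for $0\le j<n=\lceil(t-s)/h\rceil$. With $c$ from (\ref{mix}), let $l_*$ be the largest integer such that $e^{-cl_*}\ge\lambda^{-\alpha/2}$. Then $|E_{j-l}\zeta_j|\le Che^{-cl}$ for $0\le l\le l_*\wedge j$, and
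\[
\zeta_j=\sum_{l=0}^{l_*\wedge j}(E_{j+1-l}-E_{j-l})\zeta_j+E_{j-(l_*\wedge j)}\zeta_j .
\]
For fixed $l$ the summands are martingale differences in $j$, bounded by $Che^{-cl}$. By Azuma's inequality their sum has $L^p$-norm at most $C\sqrt{pn}\,he^{-cl}$. The last terms add up to at most $Ch(1+n\lambda^{-\alpha/2})$. This proves (\ref{incr}).

Interpolation with $|I_t-I_s|\le t-s$ gives $\|I_t-I_s\|_p\le C\sqrt p\,\lambda^{\eta-\alpha/2}(t-s)^{1/2+\eta/\alpha}$. Both claims now follow from Kolmogorov's criterion, whose constant stays bounded as $p\to\infty$.
\end{proof}

\subsubsection{The Kolmogorov Equation}

The next lemma is a form of Zvonkin's transformation. The Schauder estimate behind it is of a known kind, and we prove it by a frequency-localized maximum principle as in \cite{ZZ,LZ}. For a function $u$ write
\[
\Gamma_u(x,y)=\int|u(x+z)-u(x)-u(y+z)+u(y)|^2\,\nu(dz).
\]

\begin{lemma}\label{zvon}
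Let $(1-\alpha)^+<\beta\le\beta_c$ and $b\in C^\beta$. There are $\mu\in[1,C]$ and a bounded function $u(t,x)$ with $|\nabla u|\le\frac12$ such that
\begin{equation}\label{Gamma}
\Gamma_{u(t,\cdot)}(x,y)\le C'\|b\|_{C^\beta}^2\begin{cases}|x-y|^{2\gamma},&\beta<\beta_c,\\ |x-y|^2\log(e+|x-y|^{-2}),&\beta=\beta_c,\end{cases}
\end{equation}
where $C'$ is independent of $b$ and $T$. Moreover, with $\Phi(t,x)=x+u(t,x)$, every solution $X'$ with a bounded drift $b'$ satisfies
\begin{equation}\label{ito}
d\Phi(t,X'_t)=\big(\mu u+\nabla\Phi\,(b'-b)\big)(t,X_t')\,dt+\int\big(\Phi(t,X'_{t-}+z)-\Phi(t,X'_{t-})\big)\widetilde N(dt,dz).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ first be regular. Then $u(t,x)=E\int_t^Te^{-\mu(s-t)}b(s,X_s^{t,x})ds$ is a regular solution of
\[
\partial_tu+\cL u+b\cdot\nabla u-\mu u=-b,\qquad u(T,\cdot)=0,
\]
and (\ref{ito}) is It\^o's formula. Put $k_\lambda=c_*\lambda^\alpha\mathbf 1_{\{\lambda\ge K\}}$. By (\ref{kernel}), $\cL f=\cL'f+k_\lambda(\varrho_\lambda*f-f)$, where $\cL'$ generates a L\'evy process. So $u_\lambda=\Delta_\lambda u$ solves
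\[
(\partial_t+\cL'+b\cdot\nabla-\mu-k_\lambda)u_\lambda=-k_\lambda\varrho_\lambda*u_\lambda-\Delta_\lambda b-[\Delta_\lambda,b\cdot\nabla]u .
\]
Writing $\Delta_\lambda$ as a convolution bounds the commutator by $C'\lambda^{-\beta}\|b\|_{C^\beta}\|\nabla u\|_\infty$. By the Feynman--Kac formula, $(\mu+k_\lambda)\|u_\lambda\|_\infty$ is at most the supremum norm of the right side. Absorbing the first term by (\ref{kernel}), we obtain
\[
\|u_\lambda\|_\infty\le C'(\mu+\lambda^\alpha)^{-1}\lambda^{-\beta}\|b\|_{C^\beta}(1+\|\nabla u\|_\infty).
\]
As $\alpha+\beta>1$, the sum $\sum_\lambda\lambda^{1-\beta}/(\mu+\lambda^\alpha)$ tends to zero as $\mu\to\infty$. For large $\mu$ we thus get $|\nabla u|\le\frac12$, and then $\|u\|_{C^{1+a}}\le C'\|b\|_{C^\beta}$. Here $0<a\le\alpha/2$. The second difference in $\Gamma_u$ is therefore at most
\[
C'\|b\|_{C^\beta}\min(|x-y||z|^a,\ |z||x-y|^a),
\]
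and integration gives (\ref{Gamma}).

For general $b$, mollify. The above bounds are uniform, and they bound $\partial_tu$ too. So $u$ and $\nabla u$ converge locally uniformly along a subsequence, and (\ref{Gamma}) and (\ref{ito}) pass to the limit by dominated convergence.
\end{proof}

\section{Construction and Malliavin Regularity of Solutions}

\subsection{Estimates for the Solutions}

We first verify the criterion of Lemma \ref{suff} above the critical exponent.

\begin{lemma}\label{above}
Let $\beta>\beta_c$ and $b\in C^\beta$. Then (\ref{sde}) is well posed and $\cT_n(X_T)\le Cn^{-1-2\beta/\alpha}$ for $n\ge2$.
\end{lemma}

\begin{proof}
Here $\gamma>1$. Fix an integer $m>\gamma$ and $0<\eta<\min(\frac\alpha2,\frac{\gamma-1}{m-1})$, and take $\kappa,H$ from Lemma \ref{avg}. For $r\le1$ put $b^r=\sum_{\lambda\le1/r}\Delta_\lambda b$. In this proof, $V\lesssim v$ means $\|V\|_p\le C_pv$ for all $p<\infty$.

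\textbf{1.} \emph{Stability.} Let $h$ be a deterministic c\`adl\`ag path. Let $Y^h$ and $\bar Y^h$ be solutions starting at $x$ with drifts $b(t,\cdot+h(t))$ and $b^r(t,\cdot+h(t))$. Then $\psi=Y^h-\bar Y^h$ satisfies $\psi=B+\int dA\,\psi$, where
\[
B=\int_0^\cdot(b-b^r)(t,Y_t^h+h(t))\,dt,\qquad A=\int_0^1\!\!\int_0^\cdot\nabla b^r(t,\bar Y_t^h+\theta\psi_t+h(t))\,dt\,d\theta .
\]
Lemma \ref{avg}, applied to each frequency, gives
\[
[B]_\kappa\lesssim\sum_{\lambda>1/r}\lambda^{-\gamma}\le Cr^\gamma,\qquad\big\|[A]_H\big\|_p\le C\sqrt p\sum_\lambda\lambda^{1-\gamma+\eta}\le C\sqrt p .
\]
So $[A]_H$ has Gaussian tails. As $1/H<2$, the exponential in (\ref{linear}) has all moments, and
\begin{equation}\label{stab}
\sup_t|Y_t^h-\bar Y_t^h|\lesssim r^\gamma .
\end{equation}
For $h=0$ this proves pathwise uniqueness. The same argument for the pair $b^{r'},b^r$ shows that the approximations are Cauchy as $r\to0$. Their limit is a strong solution.

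\textbf{2.} \emph{Derivatives with respect to the shift.} Let $|h_i|\le r$ for $i\in[m]$. For $\theta\in[0,1]^m$ put $h=h_0+\sum\theta_ih_i$, $\bar Y=\bar Y^h$ and $Z=\bar Y+h$. These paths are smooth in $\theta$. Write $\partial_S=\prod_{i\in S}\partial_{\theta_i}$ and $\vartheta=\frac{m-\gamma}{m-1}$. We claim that, uniformly in $\theta$,
\begin{equation}\label{der}
[\partial_S\bar Y]_H\lesssim r^{|S|-(|S|-1)\vartheta}\quad(1\le|S|<m),\qquad[\partial_{[m]}\bar Y]_\kappa\lesssim r^{m-(m-1)\vartheta}=r^\gamma .
\end{equation}
For $1\le l<m$ we have $l-\gamma+\eta<(l-1)\vartheta$. Hence, for every deterministic Borel function $g$ with $|g|\le1$, Lemma \ref{avg} shows that $A^l=\int_0^\cdot g(t)\nabla^lb^r(t,Z_t)dt$ satisfies
\begin{equation}\label{Al}
[A^l]_H\lesssim\sum_{\lambda\le1/r}\lambda^{l-\gamma+\eta}\le Cr^{-(l-1)\vartheta}\quad(l<m),\qquad[A^m]_\kappa\lesssim\sum_{\lambda\le1/r}\lambda^{m-\gamma}\le Cr^{-(m-1)\vartheta}.
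\end{equation}
By the chain rule,
\[
\partial_S\bar Y=\int_0^\cdot\nabla b^r(t,Z_t)\,\partial_S\bar Y_t\,dt+B^S .
\]
Here $B^{\{i\}}=\int\nabla b^r(t,Z_t)h_i(t)dt$, so $[B^{\{i\}}]_H\lesssim r$. For $|S|\ge2$, $B^S$ is the sum of the terms
\[
\int_0^\cdot\nabla^lb^r(t,Z_t)[\partial_{P_1}Z_t,\dots,\partial_{P_l}Z_t]\,dt
\]
over all partitions $\{P_1,\dots,P_l\}$ of $S$ with $l\ge2$. We have $\partial_{\{i\}}Z=\partial_{\{i\}}\bar Y+h_i$, and $\partial_PZ=\partial_P\bar Y$ if $|P|\ge2$. Expand in coordinates and absorb the factors $h_i/r$ into $g$. What remains is an integral of a product of paths $\partial_P\bar Y$ against some $A^l$. By induction on $|S|$, (\ref{young}) and (\ref{Al}), the seminorm of each term is
\[
\lesssim r^{-(l-1)\vartheta}\prod_{j=1}^lr^{|P_j|-(|P_j|-1)\vartheta}=r^{|S|-(|S|-1)\vartheta}.
\]
The seminorm is $[\,\cdot\,]_H$ if $|S|<m$, in which case $l<m$, and $[\,\cdot\,]_\kappa$ if $S=[m]$. Applying (\ref{linear}) as in Step 1 completes the induction.

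\textbf{3.} \emph{Conclusion.} Let $b$ be regular, and view $F=X_T-x-L_T$ as a bounded functional of the driving path. Then $F(L+h)=Y_T^h-x-L_T$. By (\ref{stab}), the alternating sum in (\ref{shift}) equals $\pm\int_{[0,1]^m}\partial_{[m]}\bar Y_T\,d\theta$ up to an error $\lesssim r^\gamma$. All our estimates hold uniformly for the measures $(1-\eps)\nu$, $\eps\le\frac12$. So (\ref{der}) gives (\ref{shift}) with $g=\gamma$. Since $L_T$ lies in the first chaos, Lemma \ref{suff} proves the bound for regular $b$. The general case follows from (\ref{stab}), because $\cT_n$ is continuous on $L^2(\Omega)$.
\end{proof}

For $\beta\le\beta_c$ we compare two solutions directly. Put $m(\delta)=\int\min(|z|,|z|^2/\delta)\,\nu(dz)$.

\begin{lemma}\label{two}
Let $(1-\alpha)^+<\beta\le\beta_c$. Let $X,X'$ be solutions on $[\tau,T]$ with drifts $b,b'\in C^\beta$ and with $X_\tau-X'_\tau$ bounded. Except in (c), they have the same noise.
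\begin{itemize}
\item[(a)] If $b=b'$, then $E\sup_{\tau\le t\le T}|X_t-X_t'|^2\le CE|X_T-X_T'|^2$.
\item[(b)] If $\beta=\beta_c$ and $|X_\tau-X_\tau'|\le r\le1$, then, with $C_1$ depending only on $\nu$,
\[
E|X_T-X_T'|^2\le C\big(r+\|b-b'\|_\infty\big)^{2\exp(-C_1T\|b\|_{C^\beta}^2)} .
\]
\item[(c)] If $d=1$, $\beta<\beta_c$ and the noises are $\eps$-coupled, $0\le\eps\le\frac12$, then for $0<\delta\le1$
\[
E|X_T-X_T'|\le C\big(E|X_\tau-X_\tau'|+\|b-b'\|_\infty+\delta^{2\gamma-1}+\eps m(\delta)\big).
\]
\item[(d)] If $d=1$, $\beta=\beta_c$, $b=b'$ is regular and $|X_\tau-X_\tau'|=r\le1$, then $E|X_T-X_T'|^2\le Cr^{1+c}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\Phi$ from Lemma \ref{zvon} and put $R_t=\Phi(t,X'_t)-\Phi(t,X_t)$. Then $\frac12|X-X'|\le|R|\le\frac32|X-X'|$. By (\ref{ito}), $R$ is the sum of a square integrable martingale and a drift with rate at most $\mu|R|+\frac32\|b-b'\|_\infty$. A common jump does not change $X-X'$. Hence, for $d=1$,
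\begin{equation}\label{ratio}
\text{a common jump multiplies $R$ by a factor in $[\tfrac13,3]$.}
\end{equation}

(a) By It\^o's formula, $e^{2\mu t}E|R_t|^2$ is nondecreasing. So $R_\tau$ and the total variation of the drift have $L^2$-norms at most $C\|R_T\|_2$. The same then holds for the martingale part, and Doob's inequality applies.

(b) We may assume $r>0$. The function $g(t)=E|R_t|^2+r^2+\|b-b'\|_\infty^2$ is bounded by $C$. As $y\log(e+1/y)$ is concave and increasing, (\ref{Gamma}) and Jensen's inequality give $g'\le kg\log(1/g)+Cg$ with $k=C_1\|b\|_{C^\beta}^2$. Thus $\log g(T)\le e^{-k(T-\tau)}\log g(\tau)+C$.

(c) Apply It\^o's formula to $\varphi_\delta(R)$, where
\begin{equation}\label{phi}
\varphi_\delta(y)=(y^2+\delta^2)^{1/2}-\delta,\qquad\varphi_\delta''(y)=\delta^2(y^2+\delta^2)^{-3/2},\qquad|y|-\delta\le\varphi_\delta(y)\le|y| .
\end{equation}
By (\ref{ratio}) and (\ref{Gamma}), the common jumps contribute a rate at most $C\varphi_\delta''(R)|R|^{2\gamma}\le C\delta^{2\gamma-1}$. A jump $z$ of $\ell$ or $\ell'$ changes $R$ by at most $\frac32|z|$, so these jumps contribute at most $C\eps m(\delta)$. Use Gronwall's lemma and $\delta\le\delta^{2\gamma-1}$.

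(d) Here $R$ is bounded and, for $r>0$, bounded away from zero. Let $p(t)\in(1,2]$. By (\ref{ratio}) and (\ref{Gamma}) there is a constant $k$ such that the drift of $|R_t|^{p(t)}$ is at most
\[
\big(k(p-1)-p'\big)|R|^p\log(1/|R|)+C|R|^p .
\]
Take $p(t)=1+e^{-k(T-t)}$. Then the first term vanishes, and $ER_T^2\le Cr^{p(\tau)}\le Cr^{1+e^{-kT}}$.
\end{proof}

Note that $2\gamma>1$. Therefore (b), and (c) with $\eps=0$ and $\delta\to0$, give pathwise uniqueness if $\beta=\beta_c$, or if $d=1$ and $\beta>(1-\alpha)^+$. They also show that the solutions with mollified drifts converge, in $L^2(\Omega)$ since their differences are bounded. So (\ref{sde}) is well posed in these cases. Moreover,
\begin{equation}\label{add}
D_{\tau,z}X_T=X_T'-X_T,\quad\text{where $X'$ is the solution on $[\tau,T]$ with $X_\tau'=X_\tau+z$.}
\end{equation}
This is clear for locally Lipschitz drifts. It passes to the limit for almost every $(\tau,z)$ by (\ref{mecke}) and the stability estimates above; on the line, which is the only case we need, one can use (c).

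\subsection{Drifts with Little Malliavin Regularity}

Our first example is explicit.

\begin{lemma}\label{explicit}
Let $d\ge2$, $\beta>0$, $x=0$ and $b(y)=e_2\sum_\lambda\lambda^{-\beta}\cos(\lambda y_1)$. Then $b\in C^\beta$ and $\cT_n(X_T)\ge cn^{-1-2\beta/\alpha}$ for $n\ge2$.
\end{lemma}

\begin{proof}
We have $X_T-L_T=Fe_2$, where $F=\sum_\lambda\lambda^{-\beta}\int_0^T\cos(\lambda L_t^1)dt$. Write $\Psi_\lambda=\Psi(\lambda e_1)$. The $j$-th kernel of $e^{i\lambda L_t^1}$ is $e^{-t\Psi_\lambda}/j!$ times the $j$-th tensor power of $\mathbf 1_{[0,t]}(\tau)(e^{i\lambda z_1}-1)$. Hence
\[
E\big[\Pi_j\cos(\lambda L_t^1)\,\Pi_j\cos(\lambda'L_{t'}^1)\big]=e^{-t\Psi_\lambda-t'\Psi_{\lambda'}}\frac{(t\wedge t')^j}{2\,j!}\big((p+q)^j+(p-q)^j\big),
\]
where $p=\int(1-\cos\lambda z_1)(1-\cos\lambda'z_1)\,d\nu\ge0$ and $q=\int\sin\lambda z_1\sin\lambda'z_1\,d\nu$. All these covariances are nonnegative, so we may keep only the term $\lambda=\lambda'$ for one $\lambda$. There $p+q=2\Psi_\lambda$. Keeping only even $j$, we get
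\[
\cT_n(F)\ge\tfrac12\lambda^{-2\beta}\int_{[T/2,T]^2}e^{-|t-t'|\Psi_\lambda}P\big(\mathcal N_{t,t'}\text{ is even and at least }n\big)\,dt\,dt',
\]
where $\mathcal N_{t,t'}$ is Poisson with mean $2(t\wedge t')\Psi_\lambda$. Take the least $\lambda$ with $T\Psi_\lambda\ge2n$. For large $n$ the probability is at least $\frac14$ and $\lambda^\alpha\asymp n$, so $\cT_n(F)\ge c\lambda^{-2\beta-\alpha}$. Small $n$ are covered by monotonicity.
\end{proof}

On the line we choose the transformation first and the drift afterwards.

\begin{lemma}\label{line}
Let $d=1$, $\alpha\ge1$ and $0<\beta\le\beta_c$. There is a time-homogeneous $b\in C^\beta$ such that, for every $x$:
\begin{itemize}
\item[(i)] if $\beta<\beta_c$ and $s_*=(2\gamma-1)/(2a)$, then $X_T\notin\D^{s_*,2}$ for all $T>0$;
\item[(ii)] if $\beta=\beta_c$ and $\alpha>1$, then $X_T\notin\D^{1,2}$ for all large $T$.
\end{itemize}
\end{lemma}

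\begin{proof}
Let $u(y)=\eta\sum_\lambda\lambda^{-1-a}\sin\lambda y$, with $\eta>0$ so small that $|u'|\le\frac12$. We have $\cL u\in C^\beta$ and $u'\in C^a\subset C^\beta$. So $b=-\cL u/(1+u')$ lies in $C^\beta$. With $\Phi(y)=y+u(y)$, formula (\ref{ito}) holds with $\mu=0$, as one sees by applying It\^o's formula to the partial sums.

\textbf{1.} \emph{A lower bound for $\Gamma_u$.} We claim that there is $\rho_1>0$ such that for $0<|h|\le\rho_1$
\begin{equation}\label{Glow}
\Gamma_u(y,y+h)\ge c|h|^{2\gamma}\quad(\beta<\beta_c),\qquad\Gamma_u(y,y+h)\ge ch^2\log(1/|h|)\quad(\beta=\beta_c).
\end{equation}
Let $\chi$ be a Schwartz function such that $\int e^{i\xi z}\chi(z)dz$ equals $1$ at $\xi=1$ and vanishes outside $(\frac12,2)$. Put $w=u(\cdot+h)-u$. Then
\[
\Big|\int(w(y+z)-w(y))\lambda\chi(\lambda z)\,dz\Big|=\eta\lambda^{-1-a}|\sin(\lambda h/2)| .
\]
The region $|z|>1$ contributes $O(|h|\lambda^{-2})$. So, for some $\lambda_1$ and all $\lambda_1\le\lambda\le1/|h|$,
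\[
\int_{|z|\le1}|w(y+z)-w(y)|\,\lambda^{1+\alpha/2}|\chi(\lambda z)|\,dz\ge c|h|\lambda^{1-\gamma}.
\]
The Cauchy--Schwarz inequality for the largest such $\lambda$ gives the first bound. If $\gamma=1$, sum over all $n\asymp\log(1/|h|)$ such $\lambda$. The function $\Theta(z)=\sum\lambda^{1+\alpha/2}|\chi(\lambda z)|$ is at most $C|z|^{-1-\alpha/2}$, so $\int\Theta^2|z|^{1+\alpha}dz\le C\int\Theta|z|^{\alpha/2}dz\le Cn$. Now Cauchy--Schwarz gives the second bound.

\textbf{2.} \emph{Proof of (i).} For small $\eps$ define $\delta$ and $\omega$ by $\omega=\delta^{2\gamma-1}=\eps m(\delta)$. We have $m(\delta)\asymp\delta^{1-\alpha}$ for $\alpha>1$ and $m(\delta)\asymp\log(e/\delta)$ for $\alpha=1$. Therefore
\begin{equation}\label{omega}
\omega\asymp\eps^{s_*},\ s_*<1\quad(\alpha>1),\qquad\omega\asymp\eps\log(1/\eps),\ s_*=1\quad(\alpha=1).
\end{equation}
Let $X,X'$ start at $x$ and have $\eps$-coupled noises. Then $R=\Phi(X')-\Phi(X)$ is a martingale. The function $g(t)=E|R_t|$ is nondecreasing, and $g(T)\le C\omega$ by Lemma \ref{two}(c).

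Apply It\^o's formula to the convex function $\varphi_\rho$ of (\ref{phi}). All compensator terms are nonnegative, and $\varphi_\rho''\ge c/\rho$ on $[-3\rho,3\rho]$. For $\rho=\delta$ and $|R|\le\delta$, the jumps of $\ell$ contribute a rate at least $c\eps m(\delta)=c\omega$. For $\rho\le\rho_1/2$ and $\rho/2<|R|\le\rho$, the common jumps contribute at least $c\rho^{2\gamma-1}$, by (\ref{ratio}) and (\ref{Glow}). Hence
\begin{equation}\label{occ}
\int_0^tP(|R_v|\le\delta)\,dv\le\frac{Cg(t)}\omega,\qquad\int_0^tP(\rho/2<|R_v|\le\rho)\,dv\le C\rho^{1-2\gamma}g(t).
\end{equation}
Sum over $\rho=2^i\delta\le\rho_1/2$ and add $P(|R_v|>\rho_1/4)\le Cg(t)$. Since $2\gamma>1$, we obtain $t\le Cg(t)/\omega$. Thus $\int_0^Tg(t)dt\ge c\omega$.

Since $2\gamma<2$, (\ref{occ}) also gives, for small $\rho_0$,
\[
\int_0^TE\big[|R_t|;\,|R_t|\le\rho_0\big]dt\le\delta T+C\rho_0^{2-2\gamma}\omega .
\]
Here $\delta=o(\omega)$. Fixing $\rho_0$ small enough, we find for small $\eps$ that
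\[
T\,ER_T^2\ge\rho_0\int_0^TE\big[|R_t|;\,|R_t|>\rho_0\big]dt\ge c\omega .
\]
By (\ref{mehler}), this means $\sum_j(1-(1-\eps)^j)\|\Pi_jX_T\|_2^2\ge c\omega$. If $X_T$ were in $\D^{s_*,2}$, the sum would be $o(\eps^{s_*})$ for $s_*<1$, by dominated convergence, and $O(\eps)$ for $s_*=1$. Both contradict (\ref{omega}).

\textbf{3.} \emph{Proof of (ii).} Take $X'$ as in (\ref{add}), with $\tau\le T/2$ and $0<z\le1$. The difference $X'-X$ is continuous. By pathwise uniqueness, the martingale $R=\Phi(X')-\Phi(X)$ is therefore nonnegative and absorbed at zero. Let $p(t)\in[\frac12,1)$. By (\ref{ratio}) and (\ref{Glow}) there is $k>0$, independent of $T$, such that while $R>0$ the drift of $R_t^{p(t)}$ is at most
\[
-\big(k(1-p)+p'\big)R^p\log(1/R)+CR^p .
\]
Take $p(t)=1-\frac12e^{-k(T-t)}$. Localization and Fatou's lemma give $ER_T^{1/2}\le Cz^{p(\tau)}$. From
\[
z/2\le ER_T\le(ER_T^{1/2})^{2/3}(ER_T^2)^{1/3}
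\]
we get $ER_T^2\ge cz^{3-2p(\tau)}\ge cz^{1+e^{-kT/2}}$. This is not $\nu$-integrable once $1+e^{-kT/2}\le\alpha$, and (\ref{iso}) applies.
\end{proof}

Next we construct, for $d\ge2$, vector fields that separate nearby solutions very quickly. Identify $\R^2$ with the span of $e_1,e_2$, and let $\xi^\perp$ be the rotation of $\xi\in\R^2$ by $\pi/2$. For $J\in\mathbb N$ and $A>0$ put
\begin{gather*}
\Lambda=\{\lambda:2^J\le\lambda\le2^{(1+\alpha/8)J}\},\qquad\Xi=\{\lambda e_1,\ \lambda e_2,\ \lambda(e_2+e_1),\ \lambda(e_2-e_1):\lambda\in\Lambda\},\\
B_{J,A}(y)=A\sum_{\xi\in\Xi}\Psi(\xi)^{1/2}\frac{\xi^\perp}{|\xi|^2}\sin(\xi\cdot y).
\end{gather*}
The series is lacunary, so
\begin{equation}\label{Bnorm}
\|B_{J,A}\|_\infty\le CA2^{-\beta_cJ},\qquad\|B_{J,A}\|_{C^\beta}\le CA2^{-(\beta_c-\beta)J}\quad(0<\beta\le\beta_c).
\end{equation}

\begin{lemma}\label{stretch}
Fix $t_0,A_0>0$ and let $A_0\le A\le J$. Let $X,X'$ be solutions with drift $B=B_{J,A}$, the same noise and deterministic initial values. Let $R$ be the projection of $X'-X$ onto $\R^2$, and suppose $|R_0|\ge2^{-3J}\exp(-\alpha A^2Jt_0/32)$. Then, uniformly in $A$ and the initial values,
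\[
P\Big(\sup_{t\le t_0}|R_t|<2^{-3J}\Big)\longrightarrow0\qquad(J\to\infty).
\]
\end{lemma}

\begin{proof}
The path $R$ is Lipschitz and never vanishes. Write $R=|R|(\cos\phi,\sin\phi)$, and let $\sigma$ be the minimum of $t_0$ and the first time at which $|R|\ge2^{-3J}$. Let $\phi_\xi$ be the angle of $\xi$, and put
\begin{gather*}
f_\xi(y)=A\Psi(\xi)^{1/2}\cos(\xi\cdot y),\qquad w_\xi=f_\xi/\Psi(\xi),\\
p_\xi(\phi)=\tfrac12\sin2(\phi-\phi_\xi),\qquad q_\xi(\phi)=\cos^2(\phi-\phi_\xi).
\end{gather*}
Since $\|\nabla^2B\|_\infty\le CA2^{5J/2}$, linearization gives, before time $\sigma$,
\[
\frac d{dt}\log|R|=\sum_\xi f_\xi(X)p_\xi(\phi)+o(1),\qquad\dot\phi=\sum_\xi f_\xi(X)q_\xi(\phi)+o(1),
\]
with deterministic bounds on the errors. Let $V=\log|R|+\sum_\xi w_\xi(X)p_\xi(\phi)$, so that $V=\log|R|+o(1)$. As $\cL w_\xi=-f_\xi$, It\^o's formula gives
\begin{equation}\label{dV}
dV=\Big(\sum_{\xi,\xi'}(w_\xi f_{\xi'})(X)\,(p_\xi'q_{\xi'})(\phi)+\sum_\xi(B\cdot\nabla w_\xi)(X)\,p_\xi(\phi)+o(1)\Big)dt+dM
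\end{equation}
with a martingale $M$. Expand the functions of $X$ in (\ref{dV}) into exponentials $e^{i\zeta\cdot X}$.

\emph{The terms with $\zeta=0$.} These need $\xi=\xi'$. The second sum contains none, because $\xi^\perp\cdot\xi=0$. The first gives $\frac12A^2\sum_\xi p_\xi'q_\xi$. For each $\lambda$, the two axes contribute $\cos^22\phi$ to this last sum and the two diagonals contribute $\sin^22\phi$. The total is therefore $\frac12A^2|\Lambda|\ge\alpha A^2J/16$.

\emph{The terms with $\zeta\ne0$.} There are $O(J^2)$ of them. Each is a coefficient of size at most $CA^22^{\alpha J/8}$ times $e^{i\zeta\cdot X}g(\phi)$, where $g$ belongs to a fixed finite set of trigonometric polynomials. We have $\Psi(\zeta)\ge c2^{\alpha J}$, while $|\zeta|\|B\|_\infty$ and $|\dot\phi|$ are at most $CJ2^{5\alpha J/8}$. The martingale part of $e^{i\zeta\cdot X}g(\phi)$ has variance at most $C\Psi(\zeta)$. Solving It\^o's formula for the term that contains $\cL$, we obtain
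\[
\Big\|\int_0^\sigma e^{i\zeta\cdot X_t}g(\phi_t)\,dt\Big\|_2\le C\,\frac{J2^{5\alpha J/8}+\Psi(\zeta)^{1/2}}{\Psi(\zeta)}\le CJ2^{-3\alpha J/8}.
\]
Together these terms contribute $O(J^52^{-\alpha J/4})$ in $L^2(\Omega)$.

\emph{The martingale.} Its integrand is at most $CA\,G(z)$, where
\[
G(z)=\sum_{\lambda\in\Lambda}\lambda^{-\alpha/2}\min(1,\lambda|z|)\le C|z|^{\alpha/2}.
\]
Thus $\int G^2d\nu\le C\int G(z)|z|^{\alpha/2}\nu(dz)\le C|\Lambda|$, and $EM_\sigma^2\le CA^2J$.

On the event in the lemma, $\sigma=t_0$ and $V_\sigma-V_0\le\alpha A^2Jt_0/32+o(1)$. The terms with $\zeta=0$ alone contribute at least $\alpha A^2Jt_0/16$. By Chebyshev's inequality the event has probability $O(1/J)$.
\end{proof}

The remaining examples are obtained by placing fields of increasing frequency in disjoint balls.

\begin{lemma}\label{glue}
In each of the following cases there is a bounded time-homogeneous $b\in C^\infty(\R^d;\R^d)$ that has the stated property for all $x$ and all $T>0$.
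\begin{itemize}
\item[(i)] $d\ge2$, $M>0$: $\|b\|_{C^{\beta_c}}\le M$, and $X_T\notin\D^{s,2}$ whenever $s\in(0,1]$ and $sTM^2\ge C_0$. Here $C_0$ depends only on $\nu$.
\item[(ii)] $d\ge2$: $b\in C^\beta$ for every $\beta<\beta_c$, and $\ord(X_T)=0$.
\item[(iii)] $d=1$, $\beta>\beta_c$: $b\in C^\beta$ and $\ord(X_T)\le1+2\beta/\alpha$.
\item[(iv)] $d=1$, $\alpha<1$, $1-\alpha<\beta<\beta_c$: $b\in C^\beta$ and $\ord(X_T)\le1/\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose disjoint balls with centres $y_n$ and radii $n+2$. Let $\chi_n$ be cut-off functions that equal $1$ for $|y-y_n|\le n$ and $0$ for $|y-y_n|\ge n+1$, with derivatives of each order bounded uniformly in $n$. We take
\[
b=\sum_n\chi_nB_n
\]
with regular $B_n$ specified below. The supports are separated, so $\|b\|_{C^\beta}\le C\sup_n\|B_n\|_{C^\beta}$.

The function $(x,t)\mapsto P(|x+L_t-y_n|<1)$ is positive and lower semicontinuous for $t>0$. Choose an integer $J_n\ge\max(n,1/a)$ such that this function is at least $1/J_n$ for $|x|\le n$ and $1/n\le t\le n$. (The condition $J_n\ge1/a$ is imposed only in case (iv).)

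Fix $x$, $T$ and an integer $k$. Put $t_1=T/3$ and
\[
E_n=\{|x+L_{t_1}-y_n|<1\},\qquad G_n=\Big\{\sup_{t_1\le t\le T}|L_t-L_{t_1}|\le n/2\Big\}.
\]
From now on $n$ is large. Then $P(E_n)\ge1/J_n$, the event $G_n$ is independent of $\cF_{t_1}$, and $P(G_n)\to1$. On $E_n\cap G_n$, the solution $X$ stays in $\{|y-y_n|\le n\}$ during $[t_1,T]$, and so does every solution obtained by adding at most $k$ jumps after $t_1$. On this event all of them coincide with the corresponding solutions for the drift $B_n$ started from $X_{t_1}$.

In each case we suppose $X_T\in\D^{s,2}$, take $k\ge s$, and apply Lemma \ref{nec}. This is allowed because $D^kX_T$ is bounded. We abbreviate $J=J_n$ and $\lambda=2^{J}$.

\textbf{1.} \emph{Proof of (i) and (ii).} Let $k=1$ and $B_n=B_{J,A_n}$. In (i) take $A_n=cM$, and in (ii) take $A_n=n$. The claims on the norms follow from (\ref{Bnorm}). Put
\[
r=2\cdot2^{-3J}\exp(-\alpha A_n^2JT/64),\qquad U=[T/3,T/2]\times\{|z-re_1|\le r/2\}.
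\]
The measure of $U$ is comparable to $r^{-\alpha}$. For $(\tau,z)\in U$, apply Lemma \ref{stretch} conditionally on $\cF_\tau$, with $t_0=T/2$. It shows that the two solutions in (\ref{add}) reach distance $2^{-3J}$ by time $T$ with probability at least $P(E_n)/2$. By Lemma \ref{two}(a) for the drift $b$,
\[
E|D_{\tau,z}X_T|^2\ge c\,2^{-6J}/J .
\]
Lemma \ref{nec} gives $2^{-6J}/J\le C\exp(-\alpha^2sA_n^2JT/64)$, with $C$ independent of $n$. Therefore
\[
\limsup_n\,\alpha^2sA_n^2T\le384\log2 .
\]
This proves both claims.

\textbf{2.} \emph{Proof of (iii).} Let $B_n(y)=\lambda^{-\beta}\cos\lambda y$, $k\ge2$ and $U=[T/3,T/2]\times[1/\lambda,2/\lambda]$. The measure of $U$ is comparable to $\lambda^\alpha$. Fix $(\tau_i,z_i)\in U$, $i\in[k]$, and condition on $\cF_{t_1}$, with $X_{t_1}=y$. The solution for $B_n$ with the jumps $i\in S$ added is $W^S+\psi^S$, where
\[
W_t^S=y+L_t-L_{t_1}+\sum_{i\in S}z_i\mathbf 1_{\{t\ge\tau_i\}},\qquad\psi_t^S=\int_{t_1}^tB_n(W_v^S+\psi_v^S)\,dv .
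\]
With $A=\int_0^1\int_{t_1}^\cdot B_n'(W_v^S+\theta\psi_v^S)\,dv\,d\theta$ we have
\[
\psi_T^S=\int_{t_1}^TB_n(W_t^S)\,dt+\int_{t_1}^T\psi^S\,dA .
\]
Apply Lemma \ref{avg} with $\eta<\gamma-1$, treating the added jumps as a deterministic shift. By (\ref{young}), the last integral is $O(\lambda^{-\gamma}\lambda^{1-\gamma+\eta})=o(\lambda^{-\gamma})$ in $L^4(\Omega)$. So $V=\sum_S(-1)^{k-|S|}\psi_T^S$ satisfies $\|V\|_4\le C\lambda^{-\gamma}$ and
\[
V=\lambda^{-\beta}\operatorname{Re}(wI)+o(\lambda^{-\gamma}),\qquad w=e^{i\lambda y}\prod_i(e^{i\lambda z_i}-1),\qquad I=\int_{\max\tau_i}^Te^{i\lambda(L_t-L_{t_1})}dt .
\]
Here $|w|\ge c$, $E|I|^2=\iint e^{-|t-t'|\Psi(\lambda)}dt\,dt'\ge c\lambda^{-\alpha}$, and $|EI^2|\le2/(\Psi(\lambda)\Psi(2\lambda))$. Thus $EV^2\ge c\lambda^{-2\gamma}$. The $L^4$ bound shows that $E[V^2;G_n]\ge c\lambda^{-2\gamma}$ as well. Since $V=D^kX_T$ on $E_n\cap G_n$, Lemma \ref{nec} gives $\lambda^{-2\gamma}/J\le C\lambda^{-\alpha s}$. Hence $s\le2\gamma/\alpha$.

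\textbf{3.} \emph{Proof of (iv).} Let $u(y)=\lambda^{-1-a}\sin\lambda y$, $\Phi(y)=y+u(y)$ and $B_n=-\cL u/(1+u')$. Then $|u'|\le\frac12$, $|B_n|\le C\lambda^{-\beta}$ and $|B_n'|\le C\lambda^{1-\beta}$. So the $B_n$ are bounded in $C^\beta$. Let $p=2\pi/\lambda$ and $t_2=t_1+1/\lambda$. The flow $\phi$ for $B_n$ from $t_2$ to $T$ is increasing, and $\phi(y+p)=\phi(y)+p$. We show that it is close to a step function.

Take two solutions $Y<Y'<Y+p$ for $B_n$. Then $R=(\Phi(Y')-\Phi(Y))/p$ is a martingale in $(0,1)$. With $h=Y'-Y$ we have $R\asymp h/p$ and $1-R\asymp1-h/p$. Since
\[
u(y+h)-u(y)=2\lambda^{-1-a}\sin(\lambda h/2)\cos(\lambda y+\lambda h/2),
\]
integration over $|z|\le p$ gives $p^{-2}\Gamma_u(Y,Y')\ge c\lambda^{2-2\gamma}R^2(1-R)^2$. The function $g(R)=(R(1-R))^{1/2}$ satisfies $g''=-\frac14g^{-3}$, and by (\ref{ratio}) a jump multiplies $g$ by at most $3$. It\^o's formula therefore gives
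\[
Eg(R_T)\le\exp(-c\lambda^{2-2\gamma}).
\]
Fix an integer $q>1/\alpha$ and cut $[0,p]$ into $\lambda^q$ cells of length $r=p\lambda^{-q}$. As $\gamma<1$, with probability tending to one the image of every cell has length within $p\lambda^{-2q}$ of $0$ or of $p$. These lengths add up to $p$. So one cell $[\zeta,\zeta+r]$ has an image of length $p(1-o(1))$. The point $\zeta$ depends only on the noise after $t_2$.

Let $U=[t_1,t_2]\times[6r,7r]$, whose measure is at least $c\lambda^{\alpha q-1}$. Fix $k$ points of $U$, and let $x_S$ be the position at time $t_2$ of the solution for $B_n$ with the jumps in $S\subset[k]$ added. During $[t_1,t_2]$ the derivative of the flow lies in $[\frac12,2]$. Hence $3r\le x_S-x_\emptyset\le14kr$ for $S\ne\emptyset$. If
\begin{equation}\label{hit}
x_\emptyset\in[\zeta-r,\zeta]+p\mathbb Z,
\end{equation}
then $\phi(x_S)-\phi(x_\emptyset)=p(1-o(1))$ for all $S\ne\emptyset$. In that case $|\sum_S(-1)^{|S|}\phi(x_S)|\ge p/2$.

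With probability at least $c/\lambda$, the noise in $[t_1,t_2]$ has exactly one jump $z\in[\frac12,1]$ and the rest of it oscillates by at most $1$. Given everything else, $z$ has a density bounded below, and $x_\emptyset$ is a function of $z$ with derivative in $[\frac12,2]$. So (\ref{hit}) has conditional probability at least $cr$. The event $G_n$ then holds if $\sup_{t_2\le t\le T}|L_t-L_{t_2}|\le n/2-2$, which has probability tending to one. Altogether,
\[
E|D^kX_T|^2\ge cJ^{-1}\lambda^{-1}rp^2\ge c\lambda^{-q-5}\quad\text{on }U^k .
\]
Lemma \ref{nec} gives $s(\alpha q-1)\le q+5$. Let $q\to\infty$.
\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{main}
Let $d\ge1$ and $0<\alpha<2$, let $L$ have the L\'evy measure (\ref{nu}), and let $\beta_c=1-\alpha/2$. The drift may depend on time, and $x\in\R^d$ and $T>0$ are arbitrary. All the examples below are time-homogeneous.
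\begin{enumerate}
\item Let $\beta>\beta_c$. For every $b\in C^\beta$, equation (\ref{sde}) is well posed and
\[
\sum_{j\ge n}\|\Pi_jX_T\|_2^2\le Cn^{-1-2\beta/\alpha},\qquad n\ge2 .
\]
In particular, $X_T\in\D^{s,2}$ for all $s<1+2\beta/\alpha$. For some $b\in C^\beta$ one has $\ord(X_T)=1+2\beta/\alpha$. If $d\ge2$, then for some $b\in C^\beta$ the reverse inequality holds too, with another constant.

\item Let $\beta=\beta_c$. There are $c_0,C_0>0$, depending only on $\nu$, with the following properties. For every $b\in C^\beta$, equation (\ref{sde}) is well posed, and $X_T\in\D^{1,2}$ if $T\|b\|_{C^\beta}^2\le c_0$. If $d\ge2$, then for every $M>0$ there is $b$ with $\|b\|_{C^\beta}\le M$ such that $X_T\notin\D^{s,2}$ whenever $s\in(0,1]$ and $sTM^2\ge C_0$. If $d=1$, then $X_T\in\D^{1,2}$ for all $b\in C^\beta$ and all $T$ if and only if $\alpha\le1$.

\item Let $d\ge2$. There is $b\in\bigcap_{0<\beta<\beta_c}C^\beta$ for which (\ref{sde}) is well posed and $\ord(X_T)=0$ for all $x$ and $T$.

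\item Let $d=1$ and $(1-\alpha)^+<\beta<\beta_c$. Put
\[
s_*=\frac1\alpha\quad(\alpha<1),\qquad s_*=\frac{\alpha+2\beta-1}{2(\alpha+\beta-1)}\quad(\alpha\ge1).
\]
For every $b\in C^\beta$, equation (\ref{sde}) is well posed and $\cT_n(X_T)\le Cn^{-s_*}$ for $n\ge2$, with an extra factor $\log n$ if $\alpha=1$. For some $b\in C^\beta$ one has $\ord(X_T)=s_*$ and, if $\alpha\ge1$, also $X_T\notin\D^{s_*,2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} \emph{Above the critical exponent.} Combine Lemmas \ref{above}, \ref{explicit} and \ref{glue}(iii). For $x\ne0$, translate the drift of Lemma \ref{explicit}.

\textbf{2.} \emph{At the critical exponent.} Well-posedness was noted after Lemma \ref{two}. For regular $b$, (\ref{add}) and Lemma \ref{two}(b) give
\[
E|D_{\tau,z}X_T|^2\le C|z|^{2\exp(-C_1T\|b\|_{C^\beta}^2)} .
\]
Choose $c_0$ with $2e^{-C_1c_0}>\alpha$. The bound is then $\nu$-integrable for $T\|b\|_{C^\beta}^2\le c_0$. If $d=1$ and $\alpha\le1$, the bound $C|z|^{1+c}$ of Lemma \ref{two}(d) is $\nu$-integrable for every $T$. Mollification does not increase $\|b\|_{C^\beta}$, so (\ref{iso}) and Fatou's lemma give $X_T\in\D^{1,2}$ for general $b$ in both cases. The counterexamples are Lemmas \ref{glue}(i) and \ref{line}(ii).

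\textbf{3.} \emph{Below the critical exponent, $d\ge2$.} Take the drift of Lemma \ref{glue}(ii). It is bounded and locally Lipschitz, so (\ref{sde}) is well posed.

\textbf{4.} \emph{Below the critical exponent, $d=1$.} Well-posedness was noted after Lemma \ref{two}, and the examples are Lemmas \ref{line}(i) and \ref{glue}(iv). It suffices to prove the tail bound for regular $b$. Let $F=X_T-x-L_T$, which is bounded.

Suppose $\alpha\ge1$. Let $L,L'$ be $\eps$-coupled with $\eps=1/n$ and $n$ large. From $|X_T-X_T'|\le C+|L_T-L_T'|$ we get $E|X_T-X_T'|^2\le C(E|X_T-X_T'|+\eps)$. By (\ref{mehler}) and Lemma \ref{two}(c),
\[
\cT_n(X_T)\le E|X_T-X_T'|^2\le C\big(\delta^{2\gamma-1}+\eps m(\delta)+\eps\big).
\]
Choose $\delta$ with $\delta^{2\gamma-1}=\eps m(\delta)$ and use (\ref{omega}).

Suppose $\alpha<1$. We apply Lemma \ref{suff} with the total variation norm. Let $X^\theta$ be driven by $L^0+h_0+\theta h_1$, $\theta\in[0,1]$. Then
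\[
\partial_\theta X_T^\theta=\int_{(0,T]}\exp\Big(\int_\tau^T\partial_xb(t,X_t^\theta)\,dt\Big)\,dh_1(\tau).
\]
The exponential is the derivative, with respect to the position at time $\tau$, of the solution with noise $L^0$ and drift $b(t,\cdot+h_0(t)+\theta h_1(t))$. Its expectation is at most $C$, by Lemma \ref{two}(c) with $\eps=0$ and $\delta\to0$, and by Fatou's lemma. Hence
\[
E|F(L^0+h_0+h_1)-F(L^0+h_0)|\le C|h_1|_* .
\]
Since $F$ is bounded, (\ref{shift}) holds with $m=1$ and $g=\frac12$. This gives $\cT_n(X_T)\le Cn^{-1/\alpha}$.
\end{proof}

\begin{corollary}\label{cor}
Let $\beta>(1-\alpha)^+$. Equation (\ref{sde}) has a unique strong solution with $X_T\in\D^{1,2}$, for every $b\in C^\beta$ and every $T>0$, if and only if
\[
\beta>1-\alpha/2,\qquad\text{or}\qquad d=1\text{ and }\alpha<1,\qquad\text{or}\qquad(d,\alpha,\beta)=(1,1,\tfrac12).
\]
The same is true if only time-homogeneous drifts are admitted.
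\end{corollary}

\begin{remark}
At $\beta=\beta_c$, Theorem \ref{main} decides whether Malliavin differentiability persists, but it does not give the exact order as a function of $T\|b\|_{C^\beta}^2$. The range $d=1$, $\alpha+\beta\le1$ is not treated here.
\end{remark}

\end{document}
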